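# Generic rank-one noise on an arbitrary diffeomorphism: absolute continuity, smoothness and mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yarmola proved that generic rank-one random perturbations have only absolutely continuous stationary measures for two classes of Anosov diffeomorphisms, and asked what happens for a general diffeomorphism. We answer this question for every $C^1$ diffeomorphism $f$. For a generic noise field, singular stationary measures can live only on complete orbits of the field that $f$ fixes pointwise. For smooth $f$ we prove a discrete-time Hörmander theorem, and we determine exactly the maps for which its hypothesis is generic. In particular, for every smooth Anosov diffeomorphism, an open dense set of noise fields gives $C^\infty$ stationary densities at every noise level.

## 1. Introduction

Let $M$ be a closed connected smooth Riemannian manifold of dimension $d\ge2$, with volume $m$. For $1\le r\le\infty$, let $\mathcal X^r$ be the space of $C^r$ unit vector fields, which we assume nonempty. It is a Baire space in which smooth fields are dense. The flow of a field $V$ is written $\phi_V^t$ or $\phi^t$.

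Given a diffeomorphism $f$, a field $V\in\mathcal X^r$ and $\epsilon>0$, the *rank-one perturbation* of $f$ is the Markov chain with transition operator
$$Pg(x)=\frac1{2\epsilon}\int_{-\epsilon}^{\epsilon}g\big(\phi^t(f(x))\big)\,dt .$$
A probability measure $\mu$ is *stationary* if $\mu P=\mu$. Stationary measures exist by compactness.

### Previous results

Yarmola [Y1] asked whether, for a given $f$ and generic $V$, all stationary measures are absolutely continuous. She proved this for a residual subset of $\mathcal X^2$ in two cases [Y1, Theorems 5 and 6]:

* $f$ is a hyperbolic toral automorphism;
* $f$ is a $C^2$ Anosov diffeomorphism whose stable manifolds have codimension one.

She obtained the same two cases for noise of higher rank. She also showed that genericity cannot be dropped, even for the cat map [Y2]. To my knowledge these are the best previous results on her question. They do not cover general Anosov diffeomorphisms, and they do not give openness, uniqueness, mixing or regularity of the density.

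Related work has different hypotheses.

* Araújo [A], Zmarrou–Homburg [ZH] and Shirikyan [S] assume nondegeneracy or controllability of the noise. Lie-algebraic criteria for accessibility in discrete time are given in [JS, AS].
* Lobry [L] proved that a generic *pair* of vector fields is bracket generating. Here only one field may vary, and $f$ is prescribed.
* The recent absolute continuity theorems in [BLOR, DD, BZ] allow finitely supported noise. They require expansion-on-average conditions and closeness to the volume-preserving case.
* The discrete-time Hörmander estimates of Rey [R] concern chains with a small time step.

### New results

We consider two properties of the chain.

**(AC)** Every stationary measure is absolutely continuous, and there are finitely many ergodic ones.

**(Mix)** There is a unique stationary measure $\mu$. It satisfies $\mu\ge cm$ for some $c>0$, and $\sup_x\|P^n(x,\cdot)-\mu\|_{TV}\le C\theta^n$ for some $\theta<1$.

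We call $f$ *transitive* if, for all nonempty open sets $U,U'$, some $f^n(U)$ with $n\ge0$ meets $U'$. Put
$$\Lambda_V=\{x:\ \phi^t(x)\in\operatorname{Fix}f\ \text{ for all }t\in\mathbb R\}.$$
A chain started in $\Lambda_V$ never leaves its $V$-orbit. Generically this is the only obstruction to absolute continuity.

**Theorem A.** *Let $f$ be any $C^1$ diffeomorphism of $M$, and let $1\le r\le\infty$. There is a residual set of $V\in\mathcal X^r$ such that the following hold for every $\epsilon>0$.*

1. *The singular part of every stationary measure is supported in $\Lambda_V$ and is invariant under the flow of $V$. Conversely, every flow-invariant probability on $\Lambda_V$ is stationary.*
2. *If $\Lambda_V=\emptyset$, then (AC) holds. If $f$ is also transitive, then (Mix) holds.*
3. *The conclusions in 2 persist on a $C^1$-neighbourhood of $V$, for this $\epsilon$ and all larger ones.*

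The set $\Lambda_V$ cannot be removed from the statement. If $f$ is the identity near a hyperbolic closed orbit of $V$, then every field near $V$ has a singular stationary measure.

For smooth $f$, write $f^*V=(Df)^{-1}V\circ f$. A family of vector fields is *bracket generating at $p$* if the fields and their iterated brackets span $T_pM$. For $K\ge1$ consider the condition

**(H$_K$)** $V,f^*V,\dots,(f^K)^*V$ are bracket generating at every point.

We write $H^s$ for the $L^2$ Sobolev spaces of $M$.

**Theorem B.** *Let $f$ and $V\in\mathcal X^\infty$ be smooth and satisfy (H$_K$). Then (AC) holds for every $\epsilon$, and so does (Mix) if $f$ is transitive. Put $N=1+K(d-1)$. There is $\epsilon_0\in(0,\infty]$, with $\epsilon_0=\infty$ if $K=1$, such that for $0<\epsilon<\epsilon_0$:*

1. *$P^N(x,\cdot)\ll m$ for all $x$, and for some $\delta>0$ the operator $P^N:H^s\to H^{s+\delta}$ is bounded for every $s\in\mathbb R$.*
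2. *Every stationary measure has a $C^\infty$ density.*
3. *For each $l$ and all large $n$, the kernel $P^n$ has a density $p_n\in C^l(M\times M)$. If $f$ is transitive, then $p_n(x,\cdot)$ converges to the stationary density exponentially fast in $C^l$, uniformly in $x$.*

For $K=1$ we have $N=d$. This is optimal, since $P^n(x,\cdot)$ is singular for $n<d$.

A smooth function is *flat* at a point if its Taylor series there is zero. A *flat fixed point* of $f$ is a fixed point at which $f-\mathrm{id}$ is flat in a chart.

**Theorem C.** *For a smooth diffeomorphism $f$, the following are equivalent.*

1. *$f$ has no flat fixed point.*
2. *(H$_1$) holds on an open dense subset of $\mathcal X^\infty$.*
3. *For some $V\in\mathcal X^\infty$, $\epsilon>0$, $N\ge1$ and $\delta>0$, the operator $P^N:L^2\to H^\delta$ is bounded.*

An Anosov diffeomorphism has finitely many fixed points, and none is flat. This gives the following.

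**Corollary.** *Let $f$ be any $C^1$ Anosov diffeomorphism. For every $r$ and $\epsilon$, (AC) holds on an open dense subset of $\mathcal X^r$, and so does (Mix) if $f$ is transitive. If $f$ is smooth, then on one open dense subset of $\mathcal X^\infty$ all conclusions of Theorem B hold, with $N=d$, for every $\epsilon>0$.*

Both classes in [Y1] are transitive (see [N] for the second). So the corollary strengthens the conclusion in those cases as well. In Section 6 we show that noise of rank at least two needs no condition on fixed points.

### Methods and credit

Section 2 is standard Doeblin theory; compare [MT, A, S, Y1]. Gaining one dimension at each step is the idea of Krener's accessibility theorem [K], and it also underlies [Y1].

The main new step in Theorem A is to steer the random orbit so that its next point avoids all the noise arcs already used. The field can then be perturbed at that point without changing the past. The perturbation itself develops an idea of Pugh used in [Y1].

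Proposition 4.3 is a version of the smoothing theorem of Christ–Nagel–Stein–Wainger [CNSW]. We prove it directly by Malliavin-type integration by parts in the flow times, a device also used in [BHLM]. Section 5 follows Tougeron's method of jet extension [T]. Its new ingredient is the treatment of fixed points, where $V$ and $f^*V$ cannot be varied independently.

## 2. Regular points

In this section $T\subset\mathbb R^k$ is a bounded open box containing $0$. Let $(f_t)_{t\in\mathbb R^k}$ be a family of diffeomorphisms, jointly $C^1$ in $(t,x)$, with $f_0=f$. The chain applies $f_t$ with $t$ uniform in $T$. In rank one, $f_t=\phi^t\circ f$ and $T=(-\epsilon,\epsilon)$. Put
$$F_n(x,t)=f_{t_n}\circ\dots\circ f_{t_1}(x).$$

Call $x$ *regular* if $\partial_tF_n(x,t)$ is onto for some $n$ and some $t\in T^n$. If $F_j(x,t)$ is regular for some $t\in T^j$, then $x$ is regular. We use two facts.

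**(F1)** For open $U$, the function $P^n(\cdot,U)$ is lower semicontinuous, by Fatou's lemma. It is positive at $x$ exactly when $F_n(x,t)\in U$ for some $t\in T^n$.

**(F2)** If $x$ is regular, there are $n\ge1$, $c>0$, an open set $U\ni x$ and a nonempty open set $O$ such that
$$P^n(y,\cdot)\ge c\,m|_O\qquad\text{for all }y\in U.$$

To see (F2), split $t=(t',t'')$ so that $\partial_{t'}F_n$ is invertible. The map $(y,t',t'')\mapsto(y,F_n(y,t),t'')$ sends a small neighbourhood of $(x,t)$ diffeomorphically onto a product $U\times O\times U''$. Now change variables.

**Proposition 2.1.**

*(a) The singular part $\mu_s$ of a stationary measure satisfies $\mu_sP=\mu_s$, and its support contains no regular point.*

*(b) If all points are regular, then (AC) holds.*

*(c) If all points are regular for both families $(f_t)$ and $(f_t^{-1})$, and $f$ is transitive, then (Mix) holds.*

*Proof.* (a) Write $\mu=\mu_a+\mu_s$. The measure $\mu_aP$ is absolutely continuous and is at most $\mu$. Hence $\mu_aP\le\mu_a$, and equality holds because the masses agree. Thus $\mu_sP=\mu_s$. With the data of (F2) we get $\mu_s\ge c\,\mu_s(U)\,m|_O$, which forces $\mu_s(U)=0$.

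(b) Absolute continuity follows from (a). Cover $M$ by finitely many sets $U_i$ from (F2). Each stationary measure dominates a positive multiple of some $m|_{O_i}$. Distinct ergodic stationary measures are mutually singular, so there are finitely many.

(c) For any nonempty open sets $O$ and $W$, some $O\cap f^{-l}W$ is nonempty. By (F1), $(m|_O)P^l(W)>0$ for this $l$. Together with (F2), this shows that every point reaches every nonempty open set with positive probability.

Fix one set of data $U,O,n$ from (F2), and put $\nu=m|_O$. The set
$$\Sigma=\{a\ge1:\ \nu P^a\ge c\nu\text{ for some }c>0\}$$
is closed under addition. It contains $l+n$ whenever $\nu P^l(U)>0$, so it is nonempty. Let $p=\gcd\Sigma$. For $i\in\mathbb Z/p$ put
$$M_i=\{x:\ P^j(x,U)>0\text{ for some }j\equiv i\}.$$

These sets are open and cover $M$. They are also disjoint. Indeed, suppose $P^j(\cdot,U)$ and $P^{j'}(\cdot,U)$ are both positive on a nonempty open set $W$. Choose $l$ with $\nu P^l(W)>0$. Then $l+j+n$ and $l+j'+n$ belong to $\Sigma$, so $j\equiv j'$.

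By connectedness, $M=M_i$ for one $i$. Since $f^{-1}M_i\subset M_{i+1}$ by (F1), we get $p=1$. Hence $\Sigma$ contains all large integers.

By (F1) and compactness, there are $c>0$ and $j_0$ such that every $x$ satisfies $P^j(x,U)\ge c$ for some $j\le j_0$. Therefore, for one large $N$ and some $c'>0$,
$$P^N(x,\cdot)\ge c'\nu\qquad\text{for all }x.$$
This makes $P^N$ a strict contraction of the probability measures in total variation. Uniqueness of $\mu$ and exponential convergence follow.

Finally, let $W$ be the open set of points near which $\mu$ dominates a positive multiple of $m$. It contains $O$. If $y\in W$ and $t\in T$, then for all $t'$ near $t$ the measures $(f_{t'})_*\mu$ dominate a fixed multiple of $m$ on a fixed neighbourhood of $f_t(y)$. By stationarity, $f_t(W)\subset W$. In particular $W$ is dense, by transitivity.

The complement of $W$ is mapped into itself by every $f_t^{-1}$ with $t\in T$. If it were nonempty, regularity for the inverse family would give it an interior point. So $W=M$, and compactness gives $\mu\ge cm$. ∎

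**Remark 2.2.** By compactness, the property "all points are regular" persists under $C^1$-small changes of $f$ and $V$. It also persists when $T$ is enlarged. In rank one,
$$f\circ f_t^{-1}\circ f^{-1}=\phi^{-t}\circ f^{-1}.$$
So all points are regular for the inverse family if and only if they are regular for the pair $(f^{-1},V)$.

## 3. Proof of Theorem A

For $x\in M$ and $t\in\mathbb R^n$, put $x_0=x$ and $x_j=\phi^{t_j}(f(x_{j-1}))$. The *trace* of $(x,t)$ is the union of the arcs used by the noise:
$$\Gamma_V(x,t)=\bigcup_{j=1}^n\{\phi^{\sigma t_j}(f(x_{j-1})):\ 0\le\sigma\le1\}.$$
Changing $V$ away from the trace changes neither the trace nor the endpoint $x_n=F_n^V(x,t)$.

Call $(x,t)$ *fresh* if $f(x_n)\notin\Gamma_V(x,t)$. Call it *immersive* if $\partial_tF_n(x,t)$ is injective. Both conditions are open. Write $G_n^V=f\circ F_n^V$.

**Lemma 3.1.** *There is a residual set $\mathcal R_f\subset\mathcal X^r$ with the following property. Let $V\in\mathcal R_f$, let $1\le n<d$, and let $(x,t)\in M\times\mathbb R^n$ be fresh. Put $y=G_n^V(x,t)$. Then $t$ has a neighbourhood $Q$ such that $G_n^V(x,Q)$ contains no arc $\phi^{[0,\tau]}(y)$ with $\tau>0$.*

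*Proof.* Use balls with rational radii and centres in a fixed countable dense set. Fix $n<d$, closed balls $B$ and $D$, an open ball $U\supset D$, a closed rational box $Q\subset\mathbb R^n$, and a rational $\tau>0$. Define
$$\mathcal O=\{V:\ \Gamma_V(x,t)\cap\overline U=\emptyset\text{ for all }(x,t)\in B\times Q\},$$
$$\mathcal N=\{V\in\mathcal O:\ \phi_V^{[0,\tau]}(y)\subset G_n^V(x,Q)\text{ for some }x\in B,\ y\in D\}.$$
By compactness, $\mathcal O$ is open and $\mathcal N$ is relatively closed in $\mathcal O$.

It suffices to show that $\mathcal N$ is nowhere dense. We can then take $\mathcal R_f$ to be the complement of the countably many sets $\mathcal N$. Indeed, for a fresh pair $(x,t)$ we can choose the data so that $x\in B$, $t\in\operatorname{int}Q$, $y\in D$ and $V\in\mathcal O$, with $\tau$ arbitrary.

So let $V\in\mathcal O$ be smooth. We approximate it by fields outside $\mathcal N$.

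*A family of perturbations.* Put $q=2d+1$. Given $y_0\in D$, choose $0<s_1<\dots<s_q\le\tau/2$ so that $s\mapsto\phi^s(y_0)$ embeds $[0,s_q]$ in $U$. For a smooth field $W$ supported in $U$,
$$\frac{d}{da}\Big|_{a=0}\phi^{s_i}_{V+aW}(y_0)=D\phi^{s_i}(y_0)\int_0^{s_i}D\phi^s(y_0)^{-1}W(\phi^s(y_0))\,ds .$$
We may prescribe $W$ along the embedded arc, so these $q$ vectors can take arbitrary values. Finitely many fields $W$ therefore give variations spanning the tangent space of $M^q$. The same fields and times work for all $y$ in a compact neighbourhood of $y_0$.

Cover $D$ by the interiors $D_\alpha$ of finitely many such neighbourhoods, with associated times $s_{\alpha,i}$. Let $W_1,\dots,W_L$ be all the fields used, and put $V_a=V+\sum a_lW_l$. For a small open ball $A$ about $0\in\mathbb R^L$, each map
$$E_\alpha:A\times D_\alpha\to M^q,\qquad E_\alpha(a,y)=\big(\phi_{V_a}^{s_{\alpha,i}}(y)\big)_{i=1}^q,$$
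is a submersion. We may also assume $\frac12\le|V_a|\le2$ for $a\in A$.

*A dimension count.* Let $Z_\alpha$ be the set of
$$(a,y,x,t^1,\dots,t^q)\in A\times D_\alpha\times M\times(\mathbb R^n)^q$$
such that $E_\alpha(a,y)=(G_n^V(x,t^i))_{i=1}^q$. Since $E_\alpha$ is a submersion and $G_n^V$ is $C^1$, the set $Z_\alpha$ is empty or a $C^1$ manifold of dimension
$$L+2d+qn-qd\le L+2d-q=L-1.$$
Its projection to $A$ therefore has measure zero.

The unit field $\widehat V_a=V_a/|V_a|$ equals $V$ outside $U$. Since $V\in\mathcal O$, we have $G_n^{\widehat V_a}=G_n^V$ on $B\times Q$. Also
$$\phi_{V_a}^{[0,\tau/2]}(y)\subset\phi_{\widehat V_a}^{[0,\tau]}(y).$$
Hence, if $\widehat V_a\in\mathcal N$, then $a$ lies in the projection of some $Z_\alpha$. So $\widehat V_a\notin\mathcal N$ for almost every $a\in A$. Finally, $\widehat V_a\to V$ in $C^\infty$ as $a\to0$. ∎

In the next three statements, $V\in\mathcal R_f$ is fixed.

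**Lemma 3.2.** *Let $(x,t)\in M\times\mathbb R^n$ be fresh and immersive, with $1\le n<d$. There are $t'$ arbitrarily close to $t$ such that*
$$V(G_n(x,t'))\notin\operatorname{Im}\partial_tG_n(x,t').$$
*For such $t'$, the pair $(x,(t',s))$ is immersive for every $s\in\mathbb R$.*

*Proof.* Suppose the first assertion fails. For a small open ball $Q'$ about $t$, the set $G_n(x,Q')$ is then an embedded $C^1$ disc to which $V$ is tangent. Pull $V$ back to a continuous field on $Q'$. By Peano's theorem this field has an integral curve starting at $t$. By uniqueness for the $C^1$ field $V$, the image of that curve is an orbit arc starting at $G_n(x,t)$. This contradicts Lemma 3.1.

The second assertion follows from
$$\partial_{(t,s)}F_{n+1}=D\phi^s\cdot[\,\partial_tG_n\mid V\circ G_n\,].\qquad∎$$

**Lemma 3.3.** *Let $I$ be a nondegenerate orbit arc of $V$ that is not contained in $\operatorname{Fix}f$. Let $\Gamma$ be a finite union of compact orbit arcs. Then $f(I)\not\subset\Gamma$.*

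*Proof.* Shrink $I$ so that it misses $\operatorname{Fix}f$, and suppose $f(I)\subset\Gamma$. Cover $\Gamma$ by finitely many compact embedded orbit arcs. Their preimages form a finite closed cover of $I$. So $f$ maps some nondegenerate subarc $I'$ into one of them. Along $I'$, the vector $Df\,V$ is then parallel to $V\circ f$.

Take $z$ in the interior of $I'$. The pair $(f^{-1}(z),0)\in M\times\mathbb R$ is immersive and has trace $\{z\}$. It is fresh because $f(z)\ne z$. Lemma 3.2 with $n=1$ gives points of $I'$ where $Df\,V$ is not parallel to $V\circ f$, a contradiction. ∎

**Proposition 3.4.** *For every $\epsilon>0$, every point outside $\Lambda_V$ is regular.*

*Proof.* First let $x\notin\operatorname{Fix}f$. For $n=1,\dots,d$ we construct $t\in(-\epsilon,\epsilon)^n$ such that $(x,t)$ is fresh and immersive. Note that $f$ maps non-fixed points to non-fixed points, since it is injective.

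For $n=1$, every pair is immersive. To obtain a fresh one, apply Lemma 3.3 to
$$I=\phi^{(-\epsilon,\epsilon)}(f(x)),\qquad \Gamma=\phi^{[-\epsilon,\epsilon]}(f(x)).$$

Suppose $t$ has been constructed for some $n<d$. Choose $t'\in(-\epsilon,\epsilon)^n$ as in Lemma 3.2, close enough to $t$ that $(x,t')$ is fresh. The endpoint $F_n(x,t')$ lies in the trace, and its image $y=G_n(x,t')$ does not. Hence neither point is fixed by $f$. Apply Lemma 3.3 to
$$I=\phi^{(-\epsilon,\epsilon)}(y),\qquad\Gamma=\Gamma_V(x,t')\cup\phi^{[-\epsilon,\epsilon]}(y).$$
It gives $s\in(-\epsilon,\epsilon)$ such that $(x,(t',s))$ is fresh. This pair is immersive by Lemma 3.2. The case $n=d$ shows that $x$ is regular.

Now let $x\notin\Lambda_V$. Choose $s$ with $\phi^s(x)\notin\operatorname{Fix}f$, and an integer $j\ge1$ with $|s|/j<\epsilon$. Let $i\ge0$ be least with $\phi^{is/j}(x)\notin\operatorname{Fix}f$. This regular point equals $F_i(x,(s/j,\dots,s/j))$, so $x$ is regular. ∎

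*Proof of Theorem A.* Take $V\in\mathcal R_f\cap\mathcal R_{f^{-1}}$. The set $\Lambda_V$ is the same for $f$ and $f^{-1}$. Parts 2 and 3, and the support statement in part 1, follow from Propositions 3.4 and 2.1 and Remark 2.2. Flow-invariant probabilities on $\Lambda_V$ are plainly stationary.

It remains to show that a finite measure $\sigma$ on $\Lambda_V$ with $\sigma P=\sigma$ is flow-invariant. This is a case of the Choquet–Deny theorem. For continuous $g$, the bounded continuous function $u(s)=\int g\circ\phi^s\,d\sigma$ satisfies
$$u(s)=\frac1{2\epsilon}\int_{-\epsilon}^\epsilon u(s+t)\,dt .$$
Since $\sin(\epsilon\xi)/(\epsilon\xi)\neq1$ for $\xi\ne0$, the Fourier transform of $u$ is supported at $0$. Thus $u$ is a bounded polynomial, hence constant. ∎

## 4. Proof of Theorem B

### Formal rank

Let $G:(\mathbb R^n,t^0)\to M$ be a smooth germ. Let $\mathbb K$ be the fraction field of the integral domain $\mathbb R[[t-t^0]]$. In a chart, the Taylor series of $\partial_1G,\dots,\partial_nG$ span a subspace of $\mathbb K^d$. Its dimension is the *formal rank* $\operatorname{rk}G$. Equivalently, $\operatorname{rk}G$ is the largest size of a Jacobian minor that is not flat at $t^0$.

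A smooth vector field $Y$ is *formally tangent* to $G$ if the Taylor series of $Y\circ G$ lies in this subspace.

A change of chart multiplies all these vectors by one invertible matrix, so the definitions are intrinsic. For the same reason, composing $G$ with a diffeomorphism of $M$ preserves the formal rank. Freezing some variables at their base values cannot increase it.

**Lemma 4.1.**

*(a) The fields formally tangent to $G$ form a Lie algebra. If they include a family that is bracket generating at $G(t^0)$, then $\operatorname{rk}G=d$.*

*(b) Let $G'(t,s)=\phi_Y^s(G(t))$, considered at $(t^0,s^0)$ for any $s^0$. Then $Y$ is formally tangent to $G'$. Moreover, $\operatorname{rk}G'=\operatorname{rk}G$ if $Y$ is formally tangent to $G$, and $\operatorname{rk}G'=\operatorname{rk}G+1$ otherwise.*

*Proof.* (a) For $a\in\mathbb K^n$, let $D_a=\sum a_i\partial_i$, a derivation of $\mathbb K$. Suppose that $Y\circ G=D_aG$ and $Y'\circ G=D_bG$ as formal series. The chain rule gives $D_a(Y'\circ G)=(DY'\cdot Y)\circ G$. Hence
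$$[Y,Y']\circ G=D_aD_bG-D_bD_aG=\sum_i(D_ab_i-D_ba_i)\,\partial_iG .$$
If formally tangent fields $Y_1,\dots,Y_d$ form a basis at $G(t^0)$, then $\det(Y_i\circ G)$ has nonzero constant term. The subspace is then all of $\mathbb K^d$.

(b) We have $\partial_sG'=Y\circ G'$. The Jacobian of $G'$ is $D\phi_Y^s(G(t))\cdot[\,\partial_tG\mid Y\circ G\,]$, and the first factor is invertible. ∎

**Lemma 4.2.** *Assume (H$_K$), and let $N=1+K(d-1)$. For every $x$, the map $F_N(x,\cdot)$ has formal rank $d$ at $0$. If $K=1$, it has formal rank $d$ at every point of $\mathbb R^N$.*

*Proof.* Fix $x$ and omit it from the notation. We have $\operatorname{rk}F_1=1$, and the rank is nondecreasing in $n$. The field $V$ is formally tangent to each $F_n$.

Suppose $\operatorname{rk}F_n<d$. By Lemma 4.1(a), some $Y=(f^i)^*V$ with $1\le i\le K$ is not formally tangent to $F_n$. In $F_{n+K}$, set the last $K$ variables equal to $0$, except for $t_{n+i}=s$. The resulting map is
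$$f^{K-i}\circ\phi_V^s\circ f^i\circ F_n=f^K\circ\phi_Y^s\circ F_n .$$
By Lemma 4.1(b), $\operatorname{rk}F_{n+K}\ge\operatorname{rk}F_n+1$ at $0$. When $K=1$, no variable has been frozen, so the argument works at every base point. ∎

### Smoothing

**Proposition 4.3.** *Let $F:M\times\mathbb R^q\to M$ be smooth, with each $F(\cdot,t)$ a diffeomorphism. Let $Q\subset\mathbb R^q$ be a compact box. Suppose that $F(x,\cdot)$ has formal rank $d$ at $t$ for every $(x,t)\in M\times Q$. Then:*

* *each $F(x,\cdot)$ sends Lebesgue measure on $Q$ to an absolutely continuous measure;*
* *for some $\delta>0$, the operator $\mathcal Ag(x)=\int_Qg(F(x,t))\,dt$ is bounded from $H^s$ to $H^{s+\delta}$ for every $s$.*

*Proof.* Put $A=\partial_tF$ and $J=\det(AA^*)$. By the Cauchy–Binet formula, $J$ is locally a positive smooth multiple of the sum of the squares of the $d\times d$ minors of $A$. So $J(x,\cdot)$ is not flat at any $t\in Q$.

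*Step 1: sublevel sets.* Near each point of $M\times Q$ we have $|\partial_e^jJ|\ge c>0$, for some $j\ge0$ and some direction $e\in\mathbb R^q$. We use the following one-variable estimate (see [CCW]): if $j\ge1$ and $|u^{(j)}|\ge c$ on an interval, then
$$|\{|u|\le\eta\}|\le C_j(\eta/c)^{1/j}.$$
Fubini's theorem and compactness give $\alpha\in(0,1]$ such that
$$\sup_x|\{t\in Q:\ J(x,t)\le\eta\}|\le C\eta^\alpha\qquad(0<\eta\le1).\tag{1}$$
In particular, each $F(x,\cdot)$ is a submersion almost everywhere on $Q$. This proves the first assertion.

*Step 2: splitting the operator.* For a bounded weight $b$, put
$$\mathcal A_bg(x)=\int_Qb(x,t)\,g(F(x,t))\,dt .$$
The Cauchy–Schwarz inequality and a change of variables in $x$ give
$$\|\mathcal A_b\|_{L^2\to L^2}\le C\sup_x\|b(x,\cdot)\|_{L^2(Q)}.\tag{2}$$

Choose a smooth $\psi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Choose $\beta_\eta\in C_c^\infty(\operatorname{int}Q)$ with values in $[0,1]$, equal to $1$ at distance at least $\eta$ from $\partial Q$, and with $|\nabla\beta_\eta|\le C/\eta$. Set
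$$a(x,t)=\beta_\eta(t)\,\psi(J(x,t)/\eta).$$
By (1) and (2),
$$\|\mathcal A_{1-a}\|_{L^2\to L^2}\le C\eta^{\alpha/2}.\tag{3}$$

Let $Y$ be a smooth vector field on $M$, and put
$$w=A^*(AA^*)^{-1}\,\partial_xF\cdot Y(x)\qquad\text{where }J>0.$$
Then $Aw=\partial_xF\cdot Y$, and $w$ is a smooth function divided by $J$. For smooth $g$, the $x$-derivative of $g\circ F$ along $Y$ equals $w\cdot\nabla_t(g\circ F)$. Integration by parts in $t$ gives
$$Y(\mathcal A_ag)=\mathcal A_bg,\qquad b=Ya-\operatorname{div}_t(aw).$$
Since $J\ge\eta/2$ on the support of $a$, we have $|b|\le C\eta^{-2}$. Apply (2) for finitely many fields $Y$ spanning $TM$. This yields
$$\|\mathcal A_a\|_{L^2\to H^1}\le C\eta^{-2}.\tag{4}$$

*Step 3: interpolation.* Let $\Delta\ge0$ be the Laplacian, and let $\Pi_j$ be the spectral projection of $\sqrt{1+\Delta}$ on $[2^j,2^{j+1})$. Taking $\eta=2^{-j/4}$ in (3) and (4) gives
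$$\|\Pi_j\mathcal A\|_{L^2\to L^2}\le C(2^{-j\alpha/8}+2^{-j/2}).$$
Thus $\mathcal A:L^2\to H^{2\delta}$ is bounded for $\delta=\alpha/20$.

The operator $\mathcal A$ is also bounded on every $H^{2s}$, because it averages compositions with a compact family of smooth diffeomorphisms. Interpolating halfway between these two bounds gives $\mathcal A:H^s\to H^{s+\delta}$. ∎

*Proof of Theorem B.* By Lemma 4.2, every point is regular for every $\epsilon$. Pushing the fields in (H$_K$) forward by $f^K$ gives (H$_K$) for $f^{-1}$. Proposition 2.1 and Remark 2.2 now give the statements about (AC) and (Mix).

The set of $(x,t)$ at which $F_N(x,\cdot)$ has formal rank $d$ is open. By Lemma 4.2 it contains $M\times\{0\}$, so it contains $M\times[-\epsilon,\epsilon]^N$ for small $\epsilon$. If $K=1$, this holds for all $\epsilon$. Proposition 4.3 gives part 1.

Let $\mathcal L$ be the transpose of $P$, so that $\mathcal L\nu=\nu P$ on measures. It is bounded on every $H^s$, and by duality $\mathcal L^N:H^s\to H^{s+\delta}$ is bounded for all $s$. Signed measures satisfy $\|\nu\|_{H^{-d}}\le C\|\nu\|_{TV}$. A stationary measure satisfies
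$$\mu=\mathcal L^{jN}\mu\in H^{-d+j\delta}\qquad\text{for all }j.$$
This proves part 2.

The map $x\mapsto\delta_x$ is $C^l$ from $M$ to $H^{-d-l}$. For all $n$ at least some $n_l$, the operator $\mathcal L^n:H^{-d-l}\to C^l$ is bounded. Hence $p_n(x,\cdot)=\mathcal L^n\delta_x$ is jointly $C^l$. If (Mix) holds and $h$ is the stationary density, then
$$\|p_{n+n_l}(x,\cdot)-h\|_{C^l}\le C_l\|P^n(x,\cdot)-\mu\|_{TV}\le C_l'\theta^n .$$
This proves part 3. ∎

## 5. Proof of Theorem C

The implication 2 ⇒ 3 follows from Theorem B.

### 3 implies 1

Suppose that 3 holds and that $p$ is a flat fixed point. Take coordinates $(u,v)\in\mathbb R\times\mathbb R^{d-1}$ centred at $p$, with $V=\partial_u$. Fix $\kappa\in(0,1)$ and put
$$B_\lambda=\{|u|\le\lambda^\kappa,\ |v|\le\lambda\}.$$
By flatness, $\sup_{B_\lambda}|f-\mathrm{id}|=o(\lambda)$ as $\lambda\to0$. So, for small $\lambda$, an orbit starting in $\frac12B_\lambda$ stays in $B_\lambda$ for $N$ steps whenever all $|t_i|\le\lambda^\kappa/(4N)$. Therefore
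$$P^N1_{B_\lambda}\ge c\lambda^{N\kappa}\quad\text{on }\tfrac12B_\lambda .$$
By Sobolev embedding, $H^\delta\subset L^q$ for some $q>2$. Hence
$$\lambda^{N\kappa}\le C\,m(B_\lambda)^{1/2-1/q}\le C'\lambda^{1/2-1/q}.$$
If we choose $\kappa$ with $N\kappa<\frac12-\frac1q$, this fails as $\lambda\to0$.

### 1 implies 2

**Lemma 5.1.** *Suppose $p$ is not a flat fixed point. Let $V$ be a smooth field with $V(p)\ne0$, and let $\ell\ge0$. There is a smooth field $W$, with zero $\ell$-jets at $p$ and at $f(p)$, such that $V+W$ and $f^*(V+W)$ are bracket generating at $p$.*

*Proof. Step 1.* We first change $V$, without changing these $\ell$-jets, to arrange the following. Writing $\gamma(s)=\phi_V^s(p)$, there is a smooth function $\chi$ on $M$ such that
$$\chi(\gamma(s))=0\ \text{ for small }s,\qquad \chi(f(\gamma(s)))\ \text{ is not flat at }s=0.\tag{5}$$

If $f(p)\ne p$, no change is needed. Take $\chi=0$ near $p$ and $\chi=1$ near $f(p)$.

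Suppose $f(p)=p$. Take coordinates $(u,v)\in\mathbb R\times\mathbb R^{d-1}$ centred at $p$, with $V=\partial_u$. Write $f=(\alpha,\beta)$ accordingly, and set
$$H_L(u,v)=u^L\beta(u,v)-\alpha(u,v)^Lv .$$
The maps $H_L$ and $H_{L+1}$ cannot both be flat at $0$. If they were, then
$$uH_L-H_{L+1}=\alpha^L(\alpha-u)\,v$$
would be flat. Formal power series form an integral domain, and $\alpha$ is not flat, so $\alpha-u$ would be flat. Flatness of $H_L$ would then make $\beta-v$ flat, contrary to the hypothesis.

Choose $L\ge\ell+2$ such that $H_L$ is not flat. The substitution $(u,v)=(s,as^L)$, with $a\in\mathbb R^{d-1}$, sends the monomial $u^iv^\omega$ to $s^{i+L|\omega|}a^\omega$. Distinct monomials in $(u,v)$ go to distinct monomials in $(s,a)$. So for some $a$ the function
$$H_L(s,as^L)=s^L\,(\beta-\alpha^La)(s,as^L)$$
is not flat at $s=0$.

Replace $V$ near $p$ by $\partial_u+Lu^{L-1}a\cdot\partial_v$. Its $\ell$-jet at $p$ is unchanged, and now $\gamma(s)=(s,as^L)$. A suitable component of $v-au^L$, multiplied by a cutoff, satisfies (5).

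*Step 2.* Take coordinates $(u,v)$ centred at $p$ in which the new $V$ equals $\partial_u$. Then $\gamma(s)=(s,0)$. By (5),
$$\chi(f(\gamma(s)))^2=s^qb(s)$$
for some $q\ge0$ and some smooth $b$ with $b(0)\ne0$. Given vectors $c_1,\dots,c_d\in\mathbb R^d$, choose a smooth field $w$ such that
$$f^*w=b(u)^{-1}\sum_{i=1}^du^{\ell+i}c_i\quad\text{near }p.$$
Put $W=\chi^2w$. Its $\ell$-jet at $f(p)$ vanishes. If $f(p)\neq p$, then $W$ also vanishes near $p$.

Both $W$ and $DW$ vanish along $\gamma$. Hence, for every field $Y$ and small $s$,
$$[V+W,Y](\gamma(s))=\tfrac d{ds}Y(\gamma(s)).$$
It follows that $\big(\operatorname{ad}_{V+W}^jf^*(V+W)\big)(p)$ is the $j$-th derivative at $0$ of
$$s\mapsto(f^*V)(\gamma(s))+\sum_{i=1}^ds^{q+\ell+i}c_i .$$
Choose the $c_i$ so that the derivatives of orders $q+\ell+1,\dots,q+\ell+d$ form a basis. ∎

Now assume that $f$ has no flat fixed point. Condition (H$_1$) is open, because by compactness it is witnessed by finitely many brackets.

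To prove density, we work in the Fréchet space of all smooth vector fields. Call $p$ *bad for $V$* if $V(p)\ne0$ and $V,f^*V$ are not bracket generating at $p$. We show that a residual set of $V$ has no bad point. This suffices, since multiplying fields by positive functions does not change the span of their brackets. Nonvanishing fields can therefore be normalized.

*Jet coordinates.* Cover $M$ by countably many sets $E$ of the following two types. In both, $\Omega$ is an open set with compact closure in a chart.

* Type I: $E=\Omega\cap\operatorname{Fix}f$, and $f(\Omega)$ lies in the same chart. Let $\xi(p,V)$ list the partial derivatives of all orders of $V$ at $p$.
* Type II: $E=\Omega$, and $\overline\Omega\cap f(\overline\Omega)=\emptyset$. Let $\xi(p,V)$ list the partial derivatives of all orders of both $V$ and $f^*V$ at $p$.

Fix one such $E$. For $p\in E$, the determinant at $p$ of any $d$ iterated brackets of $V$ and $f^*V$ has the form $\Theta(p,\xi(p,V))$. Here $\Theta$ is a polynomial in finitely many entries of $\xi$, with coefficients smooth on $\Omega$. In type I this uses $f(p)=p$. Let $\mathcal P$ be the countable family consisting of these polynomials and all their partial derivatives in $\xi$.

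**Claim.** *If $p\in E$ is bad for $V$ and $\xi^0=\xi(p,V)$, then there are $R_1,\dots,R_{d+1}\in\mathcal P$ that vanish at $(p,\xi^0)$ and have linearly independent differentials there.*

Suppose $R_1,\dots,R_i$ have been chosen, where $i\ge0$. They involve only derivatives of order at most some $\ell$. Fix $p$, and freeze the entries of $\xi$ of order at most $\ell$ at their values in $\xi^0$. By Lemma 5.1, some $\Theta$ becomes a nonzero polynomial in the remaining entries. It vanishes at $\xi^0$, because $p$ is bad.

Take a partial derivative of this polynomial, of least possible order, that is nonzero at $\xi^0$. Omit one of the differentiations, and let $R_{i+1}\in\mathcal P$ be the corresponding derivative of $\Theta$. Then $R_{i+1}$ vanishes at $(p,\xi^0)$. It has a nonzero derivative there in an entry of order greater than $\ell$. Its differential is therefore independent of the previous ones. This proves the claim.

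*Transversality.* Fix a tuple $R_1,\dots,R_{d+1}\in\mathcal P$. Truncate $\xi$ at an order $\ell$ large enough for this tuple, so that $\xi\in\mathbb R^b$. Let $Z\subset\Omega\times\mathbb R^b$ be the set where all $R_i$ vanish and have independent differentials. It is empty or a submanifold of dimension $b-1$.

There is a linear family $(W_a)_{a\in\mathbb R^b}$ of smooth fields such that $a\mapsto\xi(p,W_a)$ is an isomorphism for each $p\in\Omega$. In type I, use the polynomial fields of degree at most $\ell$, cut off outside $\Omega$. In type II, prescribe $W_a$ and $f^*W_a$ independently as such polynomials on $\Omega$. This is possible because $\overline\Omega$ and $f(\overline\Omega)$ are disjoint.

For any $V$, the map
$$(p,a)\mapsto(p,\xi(p,V+W_a))$$
is a diffeomorphism of $\Omega\times\mathbb R^b$. The preimage of $Z$ therefore projects to a null set of parameters $a$. So the fields $V$ for which the graph of $\xi(\cdot,V)$ misses $Z$ are dense. They form a $G_\delta$, since $Z$ is $\sigma$-compact.

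Intersect these dense $G_\delta$ sets over all tuples and all $E$. By the claim, no field in the intersection has a bad point. This completes the proof of Theorem C. ∎

## 6. Noise of higher rank

As in [Y1], a rank-$k$ perturbation uses pointwise independent unit fields $V_1,\dots,V_k$ and the maps
$$f_t=\phi_{V_k}^{t_k}\circ\dots\circ\phi_{V_1}^{t_1}\circ f,$$
with $t$ uniform in $T=\prod_i(-\epsilon_i,\epsilon_i)$.

**Theorem D.** *Let $k\ge2$, and let $f$ be any $C^1$ diffeomorphism. For every $1\le r\le\infty$ and every $T$, (AC) holds for an open dense set of $C^r$ tuples, and so does (Mix) if $f$ is transitive. If $f$ is smooth, then parts 1–3 of Theorem B hold with $N=d$, for one open dense set of smooth tuples and every $T$.*

*Proof.* The smooth tuples for which $V_1,V_2$ are everywhere bracket generating form an open dense set [L]. This also follows from the type II argument of Section 5, applied to $(V_1,V_2)$. In place of Lemma 5.1, straighten $V_1=\partial_u$ and add $\sum u^{\ell+i}c_i$ to $V_2$. Fix such a tuple.

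Given $x$, let $\rho$ be the largest rank of $\partial_tF_n(x,t)$ over all $n$ and all $t\in T^n$. At a point where it is attained, restrict $f\circ F_n(x,\cdot)$ to $\rho$ suitable variables. This gives an embedded $C^1$ disc $S$ of dimension $\rho$. At each point of $S$, the image of $\partial_tF_{n+1}(x,(t,0))$ contains the tangent space of $S$ and the values of $V_1$ and $V_2$. By maximality of $\rho$, both fields are tangent to $S$.

Suppose smooth fields $X$ and $Y$ are tangent to $S$. By Peano's theorem and uniqueness, the flow of $X$ locally preserves $S$. Thus $((\phi_X^s)^*Y)(y)\in T_yS$ for $y\in S$ and small $s$. Differentiating in $s$ shows that $[X,Y]$ is tangent to $S$. Hence $\rho=d$, and every point is regular.

The inverse family is conjugate to a family of the same form, with $f^{-1}$ in place of $f$ and the flows in reverse order. The same argument applies to it. Regularity of all points is $C^1$-open, and smooth tuples are $C^r$-dense. Proposition 2.1 now gives the first assertion.

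Let $f$ be smooth, and take any base point in parameter space. In each step, $V_1$ is formally tangent to the composition just after its flow is applied. By Lemma 4.1, the flow of $V_2$ then raises the formal rank, unless that rank is already $d$. So $F_d(x,\cdot)$ has formal rank $d$ everywhere. Proposition 4.3 and the proof of Theorem B give the second assertion. ∎
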